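\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\begin{document}

\title[Gaussian Domination and CLT]{GAUSSIAN DOMINATION AND THE CENTRAL LIMIT \\
THEOREM FOR R\'ENYI DIVERGENCE \\ OF INFINITE ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov and G\"otze have characterized the random vectors whose normalized sums
approach the normal law in the R\'enyi divergence of infinite order. We give
a short self-contained proof of their theorem. It rests on the fact that
a Gaussian upper bound on a density survives the Esscher transform and
symmetrization. Necessity then follows from the Cauchy--Schwarz inequality,
and sufficiency from an upper bound on one Fourier integral.
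\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X,X_1,X_2,\dots$ be independent, identically distributed random vectors
in $\R^d$ with mean zero and covariance matrix $I_d$, and let
$$
Z_n = \frac{X_1 + \dots + X_n}{\sqrt{n}}.
$$
When $Z_n$ has a density $p_n$, its excess over the standard normal density
$\varphi$ on $\R^d$ may be measured by
$$
T_\infty(p_n||\varphi) = {\rm ess\,sup}_x\, \frac{p_n(x) - \varphi(x)}{\varphi(x)},
$$
or by the R\'enyi divergence of infinite order, $D_\infty = \log(1 + T_\infty)$.
Convergence in this sense is stronger than convergence in total variation
(Prokhorov \cite{Pr}), in relative entropy (Barron \cite{Bar}), and in the R\'enyi
divergences of finite order (Bobkov, Chistyakov and G\"otze \cite{B-C-G}).
Whether it takes place is decided by the functions
$$
K(t) = \log \E\,e^{\left<t,X\right>}, \qquad
A(t) = \frac{1}{2}\,|t|^2 - K(t), \qquad t \in \R^d.
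$$
Two hypotheses are in force throughout:

\vskip3mm
1) for some $m \geq 1$, the density $p_m$ exists and $T_\infty(p_m||\varphi) < \infty$;

2) $A \geq 0$ on $\R^d$ (strict sub-Gaussianity).

\vskip3mm
\noindent
By 1), $p_n$ exists for all $n \geq m$. By 2), $K$ and $A$ are finite and smooth.
Their Hessians are related by $A'' = I_d - K''$. The following theorem is due to
Bobkov and G\"otze, who proved it in \cite{B-G1} for $d=1$ and in
\cite[Theorem 1.2]{B-G2} for all $d$.

\vskip5mm
{\bf Theorem 1.1.} {\sl Under $1)$ and $2)$, $T_\infty(p_n||\varphi)$ tends to zero
as $n \rightarrow \infty$ if and only if

\vskip2mm
$a)$ \ $A''$ vanishes at every zero of $A$, and

$b)$ \ $A''(t_k) \rightarrow 0$ whenever $|t_k| \rightarrow \infty$ and
$A(t_k) \rightarrow 0$.

\vskip2mm
\noindent
The same is true with ${\rm det}\, K'' - 1$ in place of $A''$ in $a)$ and $b)$.
}

\vskip5mm
The proof in \cite{B-G2} writes $p_n/\varphi$ in terms of the Esscher transform
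\cite{E} and deduces both implications from a uniform asymptotic formula for this
ratio. The formula requires a multidimensional Berry--Esseen bound for densities
\cite{B-G3}, moment estimates for the transformed distributions, and an entropy
inequality to keep their covariance matrices from degenerating. It is
supplemented by an inequality for maxima of convolutions \cite{B-C} and by
a third order analysis of $A$, which controls the eigenvalues of $K''$.

Our purpose is to prove Theorem 1.1 without the asymptotic formula and without
these auxiliary results. We start from the same identity as \cite{B-G1,B-G2}.
In those papers, hypothesis 1) is used to bound the transformed density by
a constant. We retain more, namely that after a translation this density is
bounded by a multiple of $\varphi$. Every estimate that is needed can then be read
off from a Gaussian integral. Beyond elementary inequalities, only the Fourier
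inversion formula and Plancherel's theorem are used. The argument is the same
for all $d$ and $m$ (the proof in \cite{B-G2} is written out for $m=1$).

Several steps have precedents. Fourier inversion after an Esscher
transform is the saddle point method of Daniels \cite{D}, and we split the
inversion integral as in the classical proof of the local limit theorem, cf.
\cite[XV.5]{F}. Fu and Li \cite{F-L} have recently obtained a counterpart of
Theorem 1.1 for lattice distributions on the line. As we do below, they treat
the region where $A$ exceeds a fixed level by a crude Fourier bound, and they
prove necessity by integrating against a test function. Both of their
implications still involve a normal approximation of the transformed
characteristic functions, and the analogue of our bound (3.5) is an additional
condition in their setting.

The domination property is established in Section 2, and its consequences
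are collected in Section 3. Section 4 contains the proof of the theorem.

\section{{\bf Gaussian Domination of Shifted Distributions}}

\noindent
For $n \geq m$, write
$$
q_n = \frac{p_n}{\varphi}, \qquad
c_n = {\rm ess\,sup}\ q_n = 1 + T_\infty(p_n||\varphi).
$$
Since $p_n$ and $\varphi$ are probability densities, $c_n \geq 1$.

Given $t \in \R^d$, let $Y_t$ be a random vector whose law is the Esscher
transform of the law of $X$, translated by $-t$. That is, for all Borel functions
$F \geq 0$,
\be
\E\,F(Y_t) = \E\,F(X-t)\,e^{\left<t,X\right> - K(t)}.
\en
Its log-Laplace transform is $u \mapsto K(t+u) - K(t) - \left<t,u\right>$, so its
covariance matrix is $K''(t)$. Denote by $f_t$ the characteristic function of $Y_t$,
and by $Y_{n,t}$ the sum of $n$ independent copies of $Y_t$ divided by $\sqrt{n}$.
Taking an independent copy $Y_{n,t}'$ of $Y_{n,t}$, put
$$
W_{n,t} = \frac{Y_{n,t} - Y_{n,t}'}{\sqrt{2}}.
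$$
This random vector is symmetric, and its covariance matrix is $K''(t)$ for every $n$.

\vskip5mm
{\bf Proposition 2.1.} {\sl For $n \geq m$ and $t \in \R^d$, the random vector
$Y_{n,t}$ has density
\be
p_{n,t}(y) = e^{nA(t)}\, q_n(y + t\sqrt{n})\,\varphi(y).
\en
Consequently, $W_{n,t}$ has a density not exceeding $c_n^2\, e^{2nA(t)}\,\varphi$.
}

\vskip4mm
Up to a translation, (2.2) is the identity of \cite[Proposition 6.1]{B-G2}.

\vskip4mm
{\bf Proof.} Put $h = t\sqrt{n}$. By (2.1) and independence,
$$
\E\,F(Y_{n,t}) = \E\,F(Z_n - h)\,e^{\left<h,Z_n\right> - nK(t)}.
$$
Hence $Y_{n,t}$ has density $p_n(y+h)\,e^{\left<h,y+h\right> - nK(t)}$. This is (2.2),
because $\varphi(y+h)\,e^{\left<h,y+h\right>} = \varphi(y)\,e^{n|t|^2/2}$.

It follows that the law of the pair $(Y_{n,t},Y_{n,t}')$ is at most
$c_n^2\, e^{2nA(t)}$ times the law of a pair $(Z,Z')$ of independent standard normal
vectors. As $(Z - Z')/\sqrt{2}$ is again standard normal, the second claim follows.
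\qed

\section{{\bf Densities Dominated by the Normal Density}}

\noindent
Let $W$ be any symmetric random vector in $\R^d$ with a density
$w \leq b\varphi$, where $1 \leq b < \infty$. Thus, with $Z$ standard normal,
\be
\E\,F(W) \leq b\ \E\,F(Z) \quad \text{for all Borel functions} \ F \geq 0.
\en
Let $R$ be the covariance matrix of $W$, and let $g(u) = \E \cos\left<u,W\right>$ be
its characteristic function. We use $\|\cdot\|$ for the operator norm.

\vskip5mm
{\bf Lemma 3.1.} {\sl We have
\be
\|R\| \leq b, \qquad \|R - I_d\|^2 \leq 2\,(b-1),
\en
\be
g(u) \leq 1 - \frac{1}{2} \left<Ru,u\right> + \frac{b}{8}\,|u|^4, \quad u \in \R^d,
\en
\be
\int_{\R^d} g(u)^2\,du \leq (2\pi)^{d/2}\, b.
\en
Moreover, for any $\delta > 0$, there is $\rho \in (0,1)$ depending on $b$ and
$\delta$ only, such that
\be
|g(u)| \leq \rho \quad \text{for} \ \ |u| \geq \delta.
\en
}

The second bound in (3.2) is an instance of the Chapman--Robbins inequality
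\cite{C-R}, and bounds of the type (3.5) for bounded densities go back to
Statulevi\v{c}ius \cite{S}. Under (3.1), each has a direct proof of a few lines.

\vskip4mm
{\bf Proof.} Let $|\theta| = 1$. By (3.1), $\left<R\theta,\theta\right> \leq b$.
Furthermore,
$$
\left<R\theta,\theta\right> - 1 =
\int_{\R^d} \big(\left<\theta,y\right>^2 - 1\big)
\Big(\frac{w}{\varphi} - 1\Big)\,\varphi\,dy.
$$
The squared norms of the two brackets in $L^2(\varphi\,dy)$ are $2$ and
$\int w^2/\varphi\ dy - 1 \leq b-1$, respectively. So the Cauchy--Schwarz
inequality completes the proof of (3.2).

To get (3.3), use $\cos x \leq 1 - \frac{x^2}{2} + \frac{x^4}{24}$ and
$\E \left<u,W\right>^4 \leq 3b\,|u|^4$, which holds by (3.1).
The integral in (3.4) equals $(2\pi)^d \int w^2\,dy$ by Plancherel's theorem, and
it remains to note that $w \leq b\,(2\pi)^{-d/2}$.

Finally, let $N$ be an even positive integer. By Jensen's inequality and (3.1),
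$$
g(u)^N \leq \E \cos^N \left<u,W\right> \leq b\ \E \cos^N \left<u,Z\right> =
\frac{b}{2^N} \sum_{k=0}^N \binom{N}{k}\, e^{-(N-2k)^2 |u|^2/2}.
$$
The right-hand side decreases in $|u|$. For $|u| \geq \delta$, it is therefore at most
$b\ \E \cos^N(\delta \xi)$, where $\xi$ is a standard normal random variable.
Since $|\cos(\delta\xi)| < 1$ almost surely, this quantity tends to zero as
$N \rightarrow \infty$. Choose an even $N = N(b,\delta)$ for which it is at most
$\frac{1}{2}$. Then (3.5) holds with $\rho = 2^{-1/N}$.
\qed

\section{{\bf Proof of Theorem 1.1}}

\noindent
Taken together, the conditions $a)-b)$ say that
\be
\lim_{A(t) \rightarrow 0} A''(t) = 0.
\en
Indeed, (4.1) clearly implies both of them. If (4.1) fails, there are points $t_k$
with $A(t_k) \rightarrow 0$ and $\inf_k \|A''(t_k)\| > 0$. Some subsequence either
converges, which violates $a)$ by continuity, or tends to infinity, which violates $b)$.
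For the same reason, the determinant version of $a)-b)$ says that
\be
\lim_{A(t) \rightarrow 0} {\rm det}\, K''(t) = 1.
\en
As (4.1) implies (4.2), it is enough to show that (4.2) implies
$c_n \rightarrow 1$, and that $c_n \rightarrow 1$ implies (4.1).

\vskip4mm
{\bf Sufficiency part.} Assume (4.2). By Proposition 2.1, Lemma 3.1 applies to
$W_{m,t}$ with $R = K''(t)$ and with any $b \geq c_m^2\,e^{2mA(t)}$. The characteristic
function of this random vector is
$$
g_t(u) = \big|f_t\big(u/\sqrt{2m}\,\big)\big|^{2m} \in [0,1].
$$

Let $n \geq 4m$ and $s = \frac{n}{2m}$ (not necessarily an integer). The characteristic
function of $Y_{n,t}$ has modulus $|f_t(u/\sqrt{n})|^n = g_t(u/\sqrt{s})^s$, which
is integrable by (3.4), since $s \geq 2$. The case $t=0$ shows that $p_n$ may be
chosen continuous. Then the densities (2.2) are continuous as well, so they are
given at every point by the Fourier inversion formula. At the point $y=0$, this yields
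\be
q_n(t\sqrt{n}) \, \leq \, e^{-nA(t)}\, \Big(\frac{s}{2\pi}\Big)^{d/2}
\int_{\R^d} g_t(u)^s\,du, \qquad t \in \R^d.
\en

Fix $\ep \in (0,1)$. By (4.2), there is $\eta \in (0,1]$ such that
${\rm det}\, K''(t) \geq 1 - \ep$ whenever $A(t) \leq \eta$.

If $A(t) > \eta$, we use $g_t^s \leq g_t^2$ in (4.3) and apply (3.4) with
$b = c_m^2\,e^{2mA(t)}$, to get
\be
q_n(t\sqrt{n}) \, \leq \, c_m^2\, s^{d/2}\, e^{-(n-2m)\eta}.
\en

If $A(t) \leq \eta$, we take $b = c_m^2\,e^{2m}$. The eigenvalues of $R = K''(t)$ do
not exceed $b$, and their product is at least $1-\ep$. Hence each of them is at least
$\lambda = (1-\ep)\,b^{1-d}$. Put $\delta = (4\ep\lambda/b)^{1/2}$. For
$|u| \leq \delta$, we have $\frac{b}{8}\,|u|^4 \leq \frac{\ep}{2}\left<Ru,u\right>$,
and (3.3) gives
$$
g_t(u)^s \leq \exp\Big\{-\frac{s\,(1-\ep)}{2} \left<Ru,u\right>\Big\}.
$$
For $|u| > \delta$, (3.5) gives $g_t(u)^s \leq \rho^{s-2}\, g_t(u)^2$. Here $b$, $\delta$,
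and therefore $\rho < 1$, depend neither on $t$ nor on $n$. Integrating each of the two
majorants over $\R^d$, we obtain from (4.3) and (3.4) that
\be
q_n(t\sqrt{n}) \, \leq \,
\frac{(1-\ep)^{-d/2}}{\sqrt{{\rm det}\, R}} + b\, s^{d/2} \rho^{s-2} \, \leq \,
(1-\ep)^{-\frac{d+1}{2}} + b\, s^{d/2} \rho^{s-2}.
\en

The bounds (4.4)--(4.5) cover all $t \in \R^d$ and are uniform in $t$. Therefore,
$$
\limsup_{n \rightarrow \infty}\, c_n \leq (1-\ep)^{-\frac{d+1}{2}}.
$$
Since $\ep$ is arbitrary and $c_n \geq 1$, we conclude that $c_n \rightarrow 1$.

\vskip4mm
{\bf Necessity part.} Assume that $c_n \rightarrow 1$, and fix any $n \geq m$ with
$c_n < \infty$. By Proposition 2.1, the bound (3.2) applies to $W_{n,t}$ and gives
$$
\|A''(t)\|^2 = \|K''(t) - I_d\|^2 \leq 2\,\big(c_n^2\, e^{2nA(t)} - 1\big),
\qquad t \in \R^d.
$$
Hence
\be
\limsup_{A(t) \rightarrow 0}\, \|A''(t)\|^2 \leq 2\,(c_n^2 - 1).
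\en
The left-hand side does not depend on $n$, so letting $n \rightarrow \infty$
yields (4.1).
\qed

\vskip5mm
{\bf Remark.} The inequality (4.6) holds for each $n \geq m$ separately, with no
assumption of convergence. Thus, when $a)$ or $b)$ fails, it gives an explicit
positive lower bound on $T_\infty(p_n||\varphi)$ which is valid for all such $n$.

\begin{thebibliography}{99}
\itemsep=4pt

\bibitem{Bar}
Barron, A. R. Entropy and the central limit theorem.
Ann. Probab. 14 (1986), no. 1, 336--342.

\bibitem{B-C}
Bobkov, S. G.; Chistyakov, G. P. Bounds for the maximum of the density of the
sum of independent random variables. J. Math. Sci. (N.Y.) 199 (2014), no. 2, 100--106.

\bibitem{B-C-G}
Bobkov, S. G.; Chistyakov, G. P.; G\"otze, F. R\'enyi divergence and the central limit
theorem. Ann. Probab. 47 (2019), no. 1, 270--323.

\bibitem{B-G1}
Bobkov, S. G.; G\"otze, F. Central limit theorem for R\'enyi divergence of
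infinite order. Ann. Probab. 53 (2025), no. 2, 453--477.

\bibitem{B-G2}
Bobkov, S. G.; G\"otze, F. Esscher transform and the central limit theorem.
J. Funct. Anal. 289 (2025), 110999. References in the text are to the preprint
arXiv:2407.20726.

\bibitem{B-G3}
Bobkov, S. G.; G\"otze, F. Berry--Esseen bounds in the local limit theorems.
Lith. Math. J. (2025), doi:10.1007/s10986-025-09659-1.

\bibitem{C-R}
Chapman, D. G.; Robbins, H. Minimum variance estimation without regularity
assumptions. Ann. Math. Statist. 22 (1951), 581--586.

\bibitem{D}
Daniels, H. E. Saddlepoint approximations in statistics.
Ann. Math. Statist. 25 (1954), 631--650.

\bibitem{E}
Esscher, F. On the probability function in the collective theory of risk.
Skandinavisk Aktuarietidskrift 15 (1932), no. 3, 175--195.

\bibitem{F}
Feller, W. An Introduction to Probability Theory and Its Applications. Vol. II.
Second edition. Wiley, New York, 1971.

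\bibitem{F-L}
Fu, Z.; Li, J. Central limit theorem in R\'enyi divergence for lattice random
variables. Preprint (2026), arXiv:2608.16144.

\bibitem{Pr}
Prokhorov, Yu. V. A local theorem for densities. (Russian)
Doklady Akad. Nauk SSSR (N.S.) 83 (1952), 797--800.

\bibitem{S}
Statulevi\v{c}ius, V. A. Limit theorems for densities and asymptotic expansions for
distributions of sums of independent random variables.
Theory Probab. Appl. 10 (1965), 582--595.

\end{thebibliography}
\end{document}
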